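# Faster classical algorithms for normalized Betti numbers, with nearly matching lower bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Apers, Gribling, Sen and Szabó estimate the $k$-th normalized Betti number of an $n$-vertex simplicial complex in time $n^{O(z)}$. Here $z=\gamma^{-1/2}\log(2/\varepsilon)$, $\gamma$ is the normalized spectral gap, and $\varepsilon$ is the additive error. We improve both the base and the exponent. Our first algorithm runs in time $z^{O(z)}\mathrm{poly}(n)$ on every complex. Our second normalizes the gap by $k+1$ instead of by the largest Laplacian eigenvalue. On clique complexes it reaches inverse-polynomial error in polynomial time whenever the unnormalized gap is at least $n^{1/2+\delta}$. Unconditional oracle lower bounds show that the first exponent is optimal up to logarithmic factors and the second up to a constant. They also give an exponential quantum–classical separation.

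## 1. Introduction

### The problem

Let $K$ be a simplicial complex on $[n]$ with $d_k\ge1$ faces of dimension $k$. We assume $k\ge1$, since $\beta_0$ can be computed exactly in polynomial time. Put
$$s=k+1,\qquad \Delta=\partial_k^\top\partial_k+\partial_{k+1}\partial_{k+1}^\top,\qquad \beta_k=\dim\ker\Delta,\qquad \nu=\beta_k/d_k .$$

We use the model of [1]. An *oracle call* either returns a uniformly random $k$-face or tests whether a given set is a face, and takes time $\mathrm{poly}(n)$. We are given $0<\Gamma\le\lambda$ with
$$\operatorname{spec}\Delta\subseteq\{0\}\cup[\Gamma,\lambda].$$
Since $s\le\|\Delta\|\le n$ (Section 2), we may assume $s\le\lambda\le n$. For $\varepsilon\in(0,1/2]$, to *estimate* $\nu$ means to output $\nu\pm\varepsilon$ with probability at least $2/3$. Taking medians amplifies this probability. Logarithms are natural, and
$$\gamma=\Gamma/\lambda,\qquad z=\gamma^{-1/2}\log(2/\varepsilon).$$

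### Previous results

Apers, Gribling, Sen and Szabó [1] estimate $\nu$ in time
$$n^{O(z)}\ \text{ for general complexes},\qquad (2n/\lambda)^{O(z)}\mathrm{poly}(n)\ \text{ for clique complexes}.$$
Akhalwaya et al. [2] and Sorci [3] refined the analysis of their estimator. In particular, for $\lambda=n$, Sorci's variance bound replaces the base $n$ by $k+2$. Berry et al. [4] gave another path-integral algorithm, with instance-dependent guarantees. Exact linear algebra takes time $n^{O(k)}$. The bounds of [1] remain the classical benchmark in current work [5, 6].

With membership queries in superposition, quantum algorithms take time $\mathrm{poly}(n,1/\gamma,1/\varepsilon)$ [7, 8]. The main open question of [1] is whether classical algorithms can match this on clique complexes.

Complexity-theoretic hardness is known for relaxations and variants of the problem [8–11]. Exponential query lower bounds are known for cyclic Forrelation [12] and for the spectral density of graphs [13]. The graphs in [13] are exponentially large, so that result does not constrain algorithms allowed a $\mathrm{poly}(n)$ factor. We know of no earlier superpolynomial query lower bound for $\nu$ in the model above.

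### New results

The first theorem removes $n$ from the base, so the problem is fixed-parameter tractable in $(1/\gamma,1/\varepsilon)$. It also extends the clique bound of [1] to all complexes.

**Theorem 1.** For every complex, $\nu$ can be estimated in space $\mathrm{poly}(n,z)$ and time
$$(2B)^{O(z)}\,\mathrm{poly}(n),\qquad B=\min\{z,\ n/\lambda,\ k+1\}.$$

The second removes $\lambda$ from the exponent.

**Theorem 2.** For every complex, $\nu$ can be estimated in time
$$n^{O(\rho)},\qquad \rho=1+\frac{\log(2/\varepsilon)}{\log\bigl(1+\sqrt{\Gamma/(k+1)}\bigr)} .$$

We always have $\rho=O(z)$, because $\Gamma/s\ge\gamma$. But $\rho$ can be constant while $z$ is a power of $n$.

**Theorem 3.** Every clique complex satisfies $\nu\le e^{-(k+1)^2/(2n)}$. Hence, for clique complexes, $k+1$ in Theorem 2 may be replaced by $\min\{k+1,\sqrt{2n\log(1/\varepsilon)}\}$. Moreover:

- **(a)** If $\delta>0$, $\Gamma\ge n^{1/2+\delta}$ and $\varepsilon\ge \exp(-n^\delta/2)$, then $\nu$ can be estimated in time $\mathrm{poly}(n)\,\varepsilon^{-O(1/\delta)}$.
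- **(b)** With no gap assumption, $\nu$ can be estimated deterministically in time $n^{O(\sqrt{n\log(1/\varepsilon)})}$.

The table compares sufficient conditions for polynomial time when $k=n^{\Omega(1)}$. Here $\delta>0$ is any constant.

| Complexes | Error | Previously | This paper |
|---|---|---|---|
| all | constant | $\gamma=\Omega(1)$ | $\gamma=\Omega((\log\log n/\log n)^2)$, or $\Gamma=\Omega(k)$ |
| all, $\lambda=\Theta(n)$ | $1/\mathrm{poly}(n)$ | none | $\gamma=\Omega(1)$, or $\Gamma\ge kn^\delta$ |
| clique, $\lambda=\Theta(n)$ | constant | $\gamma=\Omega(1/\log^2n)$ | $\gamma=\Omega(n^{-1/2})$ |
| clique, $\lambda=\Theta(n)$ | $1/\mathrm{poly}(n)$ | $\gamma=\Omega(1)$ | $\gamma\ge n^{-1/2+\delta}$ |

**Theorem 4.** Consider classical randomized algorithms that estimate $\nu$ for general complexes.

- **(a)** None makes only $\mathrm{poly}(n,1/\varepsilon)\,2^{o(1/\sqrt\gamma)}$ oracle calls, or only $\mathrm{poly}(n)\,2^{o(z/\log z)}$ calls.
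- **(b)** Some instances with $\gamma,\varepsilon\ge n^{-O(1)}$ require $2^{\Omega(n)}$ calls.
- **(c)** There is an absolute constant $c>0$ such that, for every $k\ge6$, some instances with $\rho\le k/c$ and arbitrarily large $n$ require $n^{ck}$ calls.

Thus the best bound of the form $f(z)\,\mathrm{poly}(n)$ has $f(z)=2^{\tilde\Theta(z)}$, and the exponent in Theorem 2 cannot be $o(\rho)$. Quantum algorithms solve the instances in (b) with polynomially many calls.

## 2. The hypercube picture

We use the standard fermionic form of the boundary operator (see [9]). On the space with orthonormal basis $\{e_x:x\subseteq[n]\}$, define
$$X_v e_x=(-1)^{|\{u\in x:\,u<v\}|}\,e_{x\triangle\{v\}}.$$
The $X_v$ are symmetric, square to the identity, and anticommute. Hence $(\sum_{v\in S}X_v)^2=|S|\,I$ for every $S\subseteq[n]$.

Let $\mathcal F$ be the set of faces of $K$ of dimension $k-1$, $k$ or $k+1$. Let $D_S$ be the principal submatrix of $\sum_{v\in S}X_v$ indexed by $\mathcal F$, and let $D=D_{[n]}$. Then
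$$\|D_S\|\le\sqrt{|S|}.\tag{1}$$

Listing the $k$-faces first, we have
$$D=\begin{pmatrix}0&G^\top\\G&0\end{pmatrix},\qquad G=\begin{pmatrix}\partial_k\\ \partial_{k+1}^\top\end{pmatrix},\qquad G^\top G=\Delta.$$
So $D^2$ acts on $k$-chains as $\Delta$, and $\|D\|^2=\|\Delta\|\le n$. Every nonzero eigenvalue of $D$ has absolute value at least $\sqrt\Gamma$.

The matrix $D$ is a signed adjacency matrix of the subgraph of the hypercube induced on $\mathcal F$. In this graph,
$$\deg x=\|De_x\|^2\le\|\Delta\|\le\lambda.\tag{2}$$
Each $k$-face has degree at least $s$, so $\|\Delta\|\ge s$. We say that the edge between $x$ and $x\triangle\{v\}$ has *direction* $v$.

## 3. Proof of Theorem 1

For a $k$-face $\sigma$ and $j\ge1$, let
$$\mu_j(\sigma)=\lambda^{-j}(\Delta^j)_{\sigma\sigma}=\lambda^{-j}(D^{2j})_{\sigma\sigma}.$$
This is $\lambda^{-j}$ times the signed count of closed walks of length $2j$ at $\sigma$. The estimator of [1] samples a walk and checks at the end whether it has closed. We use from the start that only closed walks contribute.

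**Lemma 5.** There are unbiased estimators of $\mu_j(\sigma)$, computable in time $2^{O(j)}\mathrm{poly}(n)$ and space $\mathrm{poly}(n,j)$, whose absolute values are at most

- **(a)** $(4\min\{j,2s+1\})^j$;
- **(b)** $(7n/\lambda)^j$.

*Proof of (a).* Start at $\sigma$. At each step, from the current face $x$, toss a fair coin.

- On heads, move to a uniformly random neighbour of $x$.
- On tails, flip a uniformly random element of $x\triangle\sigma$. Abort if $x=\sigma$ or if the result is outside $\mathcal F$.

For adjacent $x,y\in\mathcal F$, the transition probability $P(x,y)$ is $1/(2\deg x)$, plus $1/(2|x\triangle\sigma|)$ if $y$ is closer to $\sigma$ than $x$ in Hamming distance. If the walk $x_0,\dots,x_{2j}$ ends at $\sigma$ without aborting, output
$$\lambda^{-j}\prod_{i=1}^{2j}\frac{D_{x_{i-1}x_i}}{P(x_{i-1},x_i)}.$$
Otherwise output $0$. Every closed walk has positive probability, so the estimator is unbiased.

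On a closed walk, exactly $j$ steps move away from $\sigma$ and exactly $j$ move towards it. Throughout, $|x\triangle\sigma|\le m:=\min\{j,2s+1\}$. Steps away have probability at least $1/(2\lambda)$ by (2). Steps towards $\sigma$ have probability at least $1/(2m)$. The output therefore has absolute value at most $\lambda^{-j}(2\lambda)^j(2m)^j=(4m)^j$.

*Proof of (b).* Let $c(T)$ be the signed count of closed walks of length $2j$ at $\sigma$ whose set of directions is exactly $T$. A closed walk uses each direction an even number of times, so $c(T)=0$ unless $1\le|T|\le j$. Inclusion–exclusion and (1) give
$$c(T)=\sum_{S\subseteq T}(-1)^{|T\setminus S|}(D_S^{2j})_{\sigma\sigma},\qquad |c(T)|\le2^{|T|}|T|^j .$$

For each $1\le t\le\min\{j,n\}$, draw a uniform $t$-subset $T_t\subseteq[n]$. Output
$$\lambda^{-j}\sum_t\binom nt c(T_t).$$
This is unbiased. Using $t\le n$, its absolute value is at most
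$$\lambda^{-j}\sum_t(en/t)^t\,2^t\,t^j\le(n/\lambda)^j\sum_{t=1}^j(2e)^t\le(7n/\lambda)^j.$$

To compute $c(T)$ in small space, we use divide and conquer in the style of Gurevich and Shelah [14]. For $\alpha\in\mathbb Z_{\ge0}^T$, let $W(x,\alpha)$ be the signed count of walks in $\mathcal F$ from $x$ that use each direction $v$ exactly $\alpha_v$ times. It is zero if $x\notin\mathcal F$. For $\ell=|\alpha|_1\ge2$,
$$W(x,\alpha)=\sum_{\substack{0\le\alpha'\le\alpha\\|\alpha'|_1=\lfloor\ell/2\rfloor}}W(x,\alpha')\,W\bigl(x\triangle\{v:\alpha'_v\text{ odd}\},\,\alpha-\alpha'\bigr).$$
There are at most $\prod_v(\alpha_v+1)\le2^\ell$ terms. The number of leaves of the recursion thus satisfies $L(\ell)\le2^{\ell+1}L(\lceil\ell/2\rceil)$, which gives $L(\ell)=2^{O(\ell)}$. Depth-first evaluation uses polynomial space.

Finally, $c(T)$ is the sum of $W(\sigma,2\alpha)$ over the at most $2^j$ vectors $\alpha$ with positive entries summing to $j$. ∎

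*Proof of Theorem 1.* As in [1], we use a Chebyshev filter. Let $T_m$ be the Chebyshev polynomial of degree $m=\lceil2\gamma^{-1/2}\log(4/\varepsilon)\rceil=O(z)$, and put
$$p(x)=\frac{T_m(1+\gamma-x)}{T_m(1+\gamma)}=\sum_{j=0}^m p_jx^j.$$
We have $T_m(1+\gamma)\ge\frac12(1+\sqrt\gamma)^m\ge2/\varepsilon$. So $p(0)=1$ and $|p|\le\varepsilon/2$ on $[\gamma,1]$. With $\mu_0=1$ and $\sigma$ uniform, it follows that
$$\Bigl|\nu-\sum_jp_j\,\mathbb E_\sigma\mu_j(\sigma)\Bigr|\le\varepsilon/2.$$

The recurrence $T_{i+1}(y)=2yT_i(y)-T_{i-1}(y)$ gives $\sum_j|p_j|\le7^m$. It therefore suffices to estimate each $\mathbb E_\sigma\mu_j(\sigma)$ to accuracy $\varepsilon7^{-m}/2=2^{-O(z)}$, with failure probability $1/(3m)$. The better estimator of Lemma 5 is bounded by $(2B)^{O(z)}$. By Hoeffding's inequality, $(2B)^{O(z)}$ samples suffice. ∎

## 4. Proof of Theorem 2

Let $\Pi$ be the orthogonal projector onto $\ker D$. Fix a $k$-face $\sigma$ and put $h=\Pi e_\sigma$. Since $\ker D=\ker D^2$, the vector $h$ is the projection of $e_\sigma$ onto $\ker\Delta$. Write
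$$\pi(\sigma)=h(\sigma)=\|h\|^2,\qquad\text{so that}\qquad \nu=\mathbb E_\sigma\pi(\sigma).$$

We show that $h$ is concentrated on faces that keep all but a few vertices of $\sigma$. Let $N$ be the diagonal matrix with entries $N(x)=|\sigma\setminus x|$. Only the $s$ directions in $\sigma$ change $N$. Thus
$$D=D_{[n]\setminus\sigma}+R+R^\top,$$
where the first term commutes with $N$ and $R$ raises $N$ by one. The matrix $R$ is a direct sum of submatrices of $D_\sigma$, one for each value of $N$. So (1) gives $\|R\|\le\sqrt s$, however large $\lambda$ is.

Put $g=\sqrt\Gamma$, and define $a>0$ by $e^a=1+g/(8\sqrt s)$.

**Lemma 6.** $\|e^{aN}h\|\le2$.

*Proof.* We use the conjugation method of Combes and Thomas [15]. Let
$$D'=e^{aN}De^{-aN}=D+(e^a-1)R+(e^{-a}-1)R^\top.$$
Then $\|D'-D\|\le2(e^a-1)\sqrt s=g/4$. Every point of the circle $|\zeta|=g/2$ is at distance at least $g/2$ from the spectrum of the symmetric matrix $D$. Hence $\|(\zeta-D')^{-1}\|\le4/g$ on this circle, and
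$$e^{aN}\Pi e^{-aN}=\frac1{2\pi i}\oint_{|\zeta|=g/2}(\zeta-D')^{-1}\,d\zeta$$
has norm at most $2$. Apply this operator to $e_\sigma$ and use $Ne_\sigma=0$. ∎

Set
$$\theta=\varepsilon/2,\qquad r=\lceil a^{-1}\log(4/\theta)\rceil,\qquad \ell=\lceil\sqrt s/g\rceil.$$
Let $U$ be the set of $k$-faces $\tau$ with $|\sigma\setminus\tau|\le r+\ell$. Let $\Delta_U$ be the corresponding principal submatrix of $\Delta$, and define
$$q(\sigma)=\Bigl[\bigl(I+\Delta_U/(\theta\Gamma)\bigr)^{-1}\Bigr]_{\sigma\sigma}.$$

**Lemma 7.** $|q(\sigma)-\pi(\sigma)|\le\theta$.

*Proof.* Completing the square gives
$$q(\sigma)=\max_{f\in\mathbb R^U}\Bigl\{2f(\sigma)-\|f\|^2-\frac{\|Df\|^2}{\theta\Gamma}\Bigr\}.\tag{3}$$
Allowing all $k$-chains $f$ can only increase the maximum. Therefore
$$q(\sigma)\le\bigl[(I+\Delta/(\theta\Gamma))^{-1}\bigr]_{\sigma\sigma}\le\pi(\sigma)+\theta.$$

For the lower bound, let $\chi$ equal $1$ on $(-\infty,r]$, equal $0$ on $[r+\ell,\infty)$, and be linear in between. Take $f=\chi(N)h$. It is supported on $U$, with $f(\sigma)=\pi(\sigma)$ and $\|f\|^2\le\pi(\sigma)$. Since $Dh=0$,
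$$Df=R\bigl(\chi(N)-\chi(N+1)\bigr)h+R^\top\bigl(\chi(N)-\chi(N-1)\bigr)h.$$
Both diagonal factors are bounded by $1/\ell$ and vanish where $N<r$. By Lemma 6,
$$\|Df\|\le\frac{2\sqrt s}{\ell}\cdot2e^{-ar}\le g\theta.$$
Substituting into (3) gives $q(\sigma)\ge\pi(\sigma)-\theta$. ∎

*Proof of Theorem 2.* Average $q(\sigma)\in[0,1]$ over $O(\varepsilon^{-2})$ random $k$-faces. By Lemma 7 and Hoeffding's inequality, this estimates $\nu$.

A face in $U$ is specified by the vertices removed from $\sigma$ and those added. So we can list $U$, construct $\Delta_U$, and compute $q(\sigma)$ by Gaussian elimination in time $n^{O(r+\ell)}$. Rounding $\Gamma$ and $\varepsilon$ down to powers of two at the outset keeps the arithmetic rational.

Put $y=\sqrt{\Gamma/s}$. Then $a\ge\frac18\log(1+y)$ and $\ell\le1+1/\log(1+y)$, so $r+\ell=O(\rho)$. Also $y\le\sqrt n$, so $1/\varepsilon\le(1+y)^\rho\le n^{O(\rho)}$. The total time is $n^{O(\rho)}$. ∎

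## 5. Proof of Theorem 3

Adamaszek [16] bounded total Betti numbers of clique complexes by deleting vertices. Chong and Nevo [17] bounded the top Betti number in terms of face numbers. We also delete vertices, after choosing a pivot that lies in many $k$-faces.

For a graph $G$ on at most $n$ vertices, let $f_t(G)$ be its number of $t$-cliques. Let $b_t(G)$ be the dimension of the reduced homology of its clique complex in degree $t-1$.

**Lemma 8.** For $0\le t\le n$,
$$b_t(G)\le f_t(G)\prod_{i=1}^t(1-i/n).$$

*Proof.* We induct on $t$. The case $t=0$ reads $b_0\le1=f_0$. Let $t\ge1$. If $f_t(G)=0$, then $b_t(G)=0$. Otherwise choose a vertex $p$ that lies in at least $(t/n)f_t(G)$ of the $t$-cliques.

Let $v_1,\dots,v_m$ be the vertices other than $p$ that are not adjacent to $p$. Let $G_i$ be the subgraph induced on $p$, its neighbours, and $v_1,\dots,v_i$. Let $L_i$ be the subgraph induced on the neighbours of $v_i$ in $G_{i-1}$.

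The clique complex of $G_0$ is a cone, so $b_t(G_0)=0$. The clique complex of $G_i$ is obtained from that of $G_{i-1}$ by attaching a cone over that of $L_i$. The long exact sequence of this pair gives $b_t(G_i)\le b_t(G_{i-1})+b_{t-1}(L_i)$. By induction,
$$b_t(G)\le\sum_i b_{t-1}(L_i)\le\prod_{j=1}^{t-1}(1-j/n)\sum_i f_{t-1}(L_i).$$
The last sum counts once each $t$-clique that meets $\{v_1,\dots,v_m\}$. None of these contains $p$, so the sum is at most $(1-t/n)f_t(G)$. ∎

*Proof of Theorem 3.* Taking $t=s$ gives $\nu\le e^{-s^2/(2n)}$. If $s^2\ge2n\log(1/\varepsilon)$, we output $0$. Otherwise $s<\sqrt{2n\log(1/\varepsilon)}$, which justifies the replacement in Theorem 2. In this case exact linear algebra takes time $n^{O(s)}$, which proves (b).

Under the hypotheses of (a), the same case gives $s<n^{(1+\delta)/2}$ and hence $\Gamma/s\ge n^{\delta/2}$. Therefore
$$\rho\le1+\frac{4\log(2/\varepsilon)}{\delta\log n},$$
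and Theorem 2 gives (a). ∎

In particular, clique complexes with $k=\Omega(n)$, a regime highlighted in [1], have $\nu\le e^{-\Omega(n)}$. The threshold $k\approx\sqrt n$ has the right order: the balanced complete $s$-partite graph has $\nu=(1-s/n)^s$ [4].

## 6. Proof of Theorem 4

**Proposition 9.** There is an absolute constant $C$ such that the following holds for all integers $k\ge6$ and $b\ge2$. For some $n\le k\,2^{C(1+b/k)}$, estimating $\nu$ on $k$-dimensional complexes with
$$\lambda=6s,\qquad\gamma=k^{-C}b^{-2},\qquad\varepsilon=k^{-C}b^{-1}$$
requires at least $2^b/k^C$ oracle calls.

We build a sparse linear system whose nullity depends on a hidden sign, and show that local exploration cannot find the sign. We then realize the system as a complex and compress its vertex set by hashing.

### 6.1 The linear system

Let $V=\mathbb F_2^{2b}$, and let $H_{uv}=2^{-b}(-1)^{u\cdot v}$ be the Hadamard matrix on $V$. Factor $H=H_b\cdots H_1$, where $H_j$ acts on the $j$-th pair of bits. Each $H_j$ is orthogonal, with four nonzero entries $\pm1/2$ in each row and column.

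A *block* has variables $x_0,\dots,x_b\in\mathbb R^V$ and equations $2x_j=2H_jx_{j-1}$. We count a coefficient $2$ as two *occurrences* with coefficient $1$. The coordinates of $x_0$ and $x_b$ are the input and output *ports*.

Take one block for each *type* $i\in\mathbb Z_4$ and *address* $u\in V$. Fix $\omega\in\{\pm1\}$, and let $\omega_0=\omega$ and $\omega_1=\omega_2=\omega_3=1$. For all $i,u,v$, add the *connector* equation
$$\bigl(\text{output $v$ of block }(i,u)\bigr)=\omega_i\cdot\bigl(\text{input $u$ of block }(i+1,v)\bigr).$$
Every scalar variable and every equation has at most six occurrences, each with coefficient $\pm1$. Let $A$ be the coefficient matrix.

The variables form $L=4(b+1)$ cyclically ordered layers of dimension $|V|^2$. The equations say that each layer is a fixed orthogonal transform of the previous one. Arrange the inputs of type $i$ in a matrix $Z_i$ with rows indexed by addresses. Then $Z_{i+1}=\omega_i(Z_iH)^\top$. Applying $Z\mapsto(ZH)^\top$ twice gives $Z\mapsto HZH$, so the transform around the whole cycle is $\omega I$.

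After halving the block equations and changing orthonormal bases, $A$ therefore becomes $|V|^2$ copies of $I-P_\omega$. Here $P_\omega$ is a signed cyclic shift whose eigenvalues are the $L$-th roots of $\omega$. Since $|1-e^{i\pi/L}|\ge2/L$,
$$\dim\ker A=\begin{cases}|V|^2,&\omega=1,\\0,&\omega=-1,\end{cases}\qquad \|Ax\|\ge\frac2L\operatorname{dist}(x,\ker A).\tag{4}$$

Now randomize the wiring. Independently for each block, choose a uniform *frame* $(M,a,a')\in GL(V)\times V\times V$ and a uniform sign $\eta$. There are functions $\varphi,\psi$ with
$$(Mp+a)\cdot(M^{-\top}p'+a')=p\cdot p'+\varphi(p)+\psi(p').$$
Define signed rearrangements $y,y'$ of the ports by
$$y(Mp+a)=\eta(-1)^{\varphi(p)}x_0(p),\qquad y'(M^{-\top}p'+a')=\eta(-1)^{\psi(p')}x_b(p').$$
Then $x_b=Hx_0$ is equivalent to $y'=Hy$. Use $y,y'$ as the inputs and outputs in the connectors.

The transform around the cycle is still $\omega I$, so (4) still holds. All blocks still have identical internal equations. Input port $p$ now leads to the block with address $Mp+a$, and output port $p'$ leads to the block with address $M^{-\top}p'+a'$.

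### 6.2 Exploration does not reveal the sign

An *explorer* makes requests of two kinds. It may ask for a uniformly random block. It may also name a port of a block already seen, and receive the connector's sign together with the block and port at its other end. It learns types and recognizes blocks seen before, but is not told addresses or frames.

**Lemma 10.** After $Q$ requests, the explorer's views for $\omega=1$ and $\omega=-1$ have total variation distance at most $2Q^2/|V|$.

*Proof.* As in the glued-trees argument [18], we compare with an experiment that has no cycles. We may assume that no connector is requested twice, from either end.

In the *ideal* experiment, every request creates a new block with a fresh frame and sign. A randomly requested block is a *root* and gets a uniform type and address. A block reached through a port gets the type and address dictated by its parent. Its entry port is the one, on the appropriate side, that its own frame sends to the parent's address. The connector's sign is computed as above. The real and ideal experiments can be coupled until two blocks get the same type and address. Call this event a collision.

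In the ideal experiment, the fresh shift makes the entry port uniform, and the fresh $\eta$ makes the connector's sign uniform. These are independent of each other and of the entire past. So the ideal view does not depend on $\omega$.

This independence also lets us generate the whole view first, and then the root addresses and frames in order of creation. A root's frame is uniform. Any other frame is uniform subject to sending its entry port to the parent's address. Each remaining port is therefore sent to an address that is uniform on $V$ or on $V$ minus one point.

Consider two blocks of the same type. If they have the same parent, they come from distinct ports on the same side of it, so their addresses differ. Otherwise their addresses are determined at different moments, and the later equals the earlier with probability at most $1/(|V|-1)$. A collision thus has probability at most $\binom Q2/(|V|-1)\le Q^2/|V|$. Each real view is within this distance of the ideal one. ∎

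### 6.3 From equations to a complex

We encode variables by spheres with holes, following the idea of Ding, Kyng, Probst Gutenberg and Zhang [19] in dimension two.

Let $S$ be the boundary of the stacked $s$-polytope formed by the simplices $\{i,\dots,i+s\}$ for $1\le i\le24s$. It is a $k$-sphere with $O(k)$ vertices and $O(k^2)$ facets. Its six facets
$$\{i,i+2,i+3,\dots,i+s\},\qquad i=4s,8s,\dots,24s,$$
are at pairwise graph distance at least $3$. By Balinski's theorem [20], the graph of an $s$-polytope is $s$-connected. Apply this to the dual polytope. Since $s\ge7$, the facet adjacency graph of $S$ stays connected when any of these six facets are removed.

For each equation $e$, take the boundary of an oriented $k$-simplex $t_e$ on new vertices. For each scalar variable $c$, take a copy of $S$ and remove one of the six facets for each occurrence of $c$. Identify the boundary of that hole with the corresponding $\partial t_e$. Use one of two fixed bijections, according to the sign of the occurrence, so that the oriented sum $g_c$ of the remaining facets satisfies
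$$\partial g_c=\sum_eA_{ec}\,\partial t_e .$$
Assign holes to occurrences in the same way in every block. Call the result $Y$, and call a vertex *private* if it lies in no $t_e$.

No face of a sphere meets two holes, and no private vertex is adjacent to two holes. So $Y$ is a simplicial complex, and every facet has a private vertex. A $(k-1)$-face with a private vertex lies in exactly two facets, both in the same sphere. Any other $(k-1)$-face lies in at most six facets. The column and row sums of $|\partial_k|$ are thus at most $s$ and $6$, so $\|\Delta(Y)\|\le6s$.

Let $\xi$ be a $k$-chain, and let $\xi_0=\sum_cx_cg_c$ be its orthogonal projection onto the span of the $g_c$. The rows of $\partial_k$ indexed by faces with a private vertex form the incidence matrix of a disjoint union of connected graphs, each with $O(k^2)$ nodes. Hence $\|\xi-\xi_0\|\le k^{O(1)}\|\partial\xi\|$. It follows that
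$$\sqrt s\,\|Ax\|=\|\partial\xi_0\|\le k^{O(1)}\|\partial\xi\|.$$
By (4), $\xi$ is within $k^{O(1)}b\,\|\partial\xi\|$ of a cycle $\sum_cx'_cg_c$ with $Ax'=0$. Thus $\beta_k(Y)=\dim\ker A$, and the nonzero eigenvalues of $\Delta(Y)$ are at least $k^{-O(1)}b^{-2}$.

The number $d$ of facets depends only on $k$ and $b$, and $|V|^2\le d\le k^{O(1)}b|V|^2$. So $\nu=0$ when $\omega=-1$, and $\nu\ge k^{-O(1)}b^{-1}$ when $\omega=1$.

### 6.4 Compressing the vertex set

Greedily colour the variables of one block with $O(1)$ colours, so that distinct variables sharing an equation get different colours. Use disjoint sets of colours for input and output ports. Copy this colouring to every block.

*Label* a private vertex by its variable's colour and its position in $S$. Label a vertex of $t_e$ by its position in $t_e$. There are $O(k)$ labels, and they are distinct within the closed neighbourhood of any vertex of $Y$.

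The *name* of a vertex is its label together with an independent uniform element of $[q]$, where
$$q=\lceil16(100d)^{8/s}\rceil,\qquad\text{so that}\qquad q^{s/4}\ge2^s(100d)^2 .$$
The number of possible names is $n=O(kq)\le k\,2^{O(1+b/k)}$.

Two intersecting faces with the same set of names coincide, because they lie in one closed neighbourhood. Two disjoint faces with at least $s/2$ vertices have the same set of names with probability at most $q^{-s/2}$. There are at most $2^sd$ faces. So the following event has probability at least $1-10^{-8}$:

> $\mathcal E$: distinct faces of $Y$ with at least $s/2$ vertices have distinct sets of names.

Let $K$ consist of all sets of at most $k$ names, together with the name sets of the facets of $Y$. On $\mathcal E$, the matrices $\partial_k(K)$ and $\partial_k(Y)$ agree up to signed permutations and zero rows. So $K$ and $Y$ have the same $k$-th Laplacian spectrum. For large enough $C$, the complex $K$ satisfies the promises of Proposition 9, and an $\varepsilon$-estimate of $\nu$ determines $\omega$.

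### 6.5 Simulating the oracles

We turn an algorithm making $Q\le2^b$ oracle calls into an explorer. The explorer keeps a set $U$ of vertices of $Y$ whose names it has drawn, and it knows all facets that meet $U$. All blocks are internally identical, so adding a vertex to $U$ needs at most one connector request.

*Sampling.* Request a random block and choose a uniform facet from its spheres. Add the facet's vertices to $U$ and return their names. All blocks have equally many facets, so on $\mathcal E$ this is a uniform $k$-face of $K$.

*Membership.* Only queries $\tau$ of size $s$ are nontrivial. Call a facet a *candidate* if at least $3s/4$ of its vertices are currently in $U$ and have names in $\tau$. Add all vertices of the candidates to $U$. Answer yes exactly when some candidate has name set $\tau$.

Any two candidates share at least $s/2$ names, so on $\mathcal E$ they intersect. A facet of $Y$ meets only $k^{O(1)}$ others, so there are then only $k^{O(1)}$ candidates. The explorer aborts if this bound is exceeded. It therefore makes at most $k^{O(1)}Q$ requests.

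A membership answer is wrong only if some non-candidate has name set $\tau$. Such a facet had more than $s/4$ vertices outside $U$ before the query. Given $Y$ and the history, the random parts of the names outside $U$ are independent and uniform. So each answer is wrong with probability at most $dq^{-s/4}\le10^{-4}/d$. Since $Q\le d$, all answers are right except with probability $10^{-4}$.

The explorer thus determines $\omega$ with probability at least $0.66$. Lemma 10 gives $2(k^{O(1)}Q)^2/4^b\ge0.3$, which proves Proposition 9. ∎

### 6.6 Deduction of Theorem 4

**(a)** Suppose an algorithm makes $(n/\varepsilon)^{p}\,2^{o(1/\sqrt\gamma)}$ calls for a constant $p$. Fix $k\ge\max\{6,2pC\}$ and let $b\to\infty$. On the instances of Proposition 9 the algorithm makes at most $2^{b/2+o(b)}$ calls, a contradiction. These instances have $z/\log z=\Theta_k(b)$, so the second claim follows in the same way.

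**(b)** Take $b=k$. Then $n=\Theta(k)$, both $\gamma$ and $\varepsilon$ are $n^{-O(1)}$, and the lower bound is $2^{\Omega(n)}$.

**(c)** Fix $k$ and replace every vertex by $w$ copies. That is, define $K'$ on $[n]\times[w]$ to contain all sets of size at most $k$, and all $s$-sets that project onto $k$-faces of $K$. One oracle call to $K$ simulates one call to $K'$. On $\mathcal E$, the $k$-th Laplacian of $K'$ has the same spectrum as that of the corresponding blow-up of $Y$.

The chains lying above a face $F$ of $Y$ form the space $\bigotimes_{v\in F}\mathbb R^w$. Split each factor into the constants and their orthogonal complement. Deleting $v$ sends the unit constant vector to $\sqrt w$ and kills the complement. So, up to signs, $\partial_k$ is an orthogonal direct sum over the faces $J$ of $Y$, including $J=\emptyset$. The summand for $J$ consists of $(w-1)^{|J|}$ copies of $\sqrt w$ times the top augmented boundary map of the link of $J$.

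The empty face contributes $\sqrt w\,\partial_k(Y)$. Every other link has $O_k(1)$ facets, so its nonzero singular values are $\Omega_k(1)$. Its nullity is as follows.

- If $J$ has a private vertex, the link is a sphere and the nullity is $1$.
- Otherwise $J\subsetneq t_e$ for an equation $e$ with, say, $m$ occurrences. The link consists of $m$ balls glued along their common boundary, and the nullity is $m-1$.

These contributions depend neither on $\omega$ nor on the random choices. Hence $\nu(K')$ takes one of two known values, according to $\omega$, and they differ by $\Omega_k(b^{-1}w^{-s})$. The gap of $K'$ is $\Omega_k(w/b^2)$.

Take $w=2^{\lceil b/k\rceil}$ with $b$ large in terms of $k$. Then $K'$ has $n'\le w^{C+2}$ vertices. The promise $\Gamma=s\sqrt w$ holds, and error $\varepsilon=w^{-s-1}$ suffices to determine $\omega$. These parameters give $\rho=O(k)$. By Section 6.5, the number of calls is at least
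$$2^b/k^C\ge w^{k/2}\ge(n')^{k/(2C+4)}.\qquad\blacksquare$$

## 7. What remains open

Theorems 1 and 4 leave a gap between the exponents $z\log z$ and $z/\log z$. The algorithm of Theorem 2 uses space $n^{O(\rho)}$, whereas that of Theorem 1 uses polynomial space.

For clique complexes, Theorem 3 answers the main question of [1] at inverse-polynomial error when $\Gamma\ge n^{1/2+\delta}$, but not for all gaps. Query lower bounds cannot settle the remaining case, because $\binom n2$ queries determine a clique complex.
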